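\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\renewcommand{\thesection}{\Roman{section}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\X}{\mathcal{X}}
\newcommand{\CX}{\mathscr{C}_{\mathcal{X}}}
\newcommand{\IX}{\mathscr{I}_{\mathcal{X}}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Expt}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{\bf Achieving the Empirical Capacity with Optimal Redundancy
and without Common Randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
With noiseless feedback, one can communicate over an unknown channel at a
rate close to its empirical capacity $\log|\X|-H_{\rm emp}(Z^n)$, where $Z^n$
is the realized noise sequence. For arbitrary causal channels the known
schemes rely on common randomness, and the best of them loses
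$O(\sqrt{(\log n)/n})$ in rate. We dispense with common randomness and
determine the smallest loss compatible with an error probability
$2^{-\lambda}$. If the horizon $n$ is known and $\log n\le\lambda\le n/2$,
this loss is $\Theta(\frac{\lambda}{n}\log\frac{n}{\lambda})$. It is thus
$\Theta((\log^2 n)/n)$ at error probability $1/n$. If the horizon is unknown,
and $\lambda(n)\gg\log n$ varies regularly with index $\alpha<1$, we attain
the loss $(1+o(1))\sqrt{8\lambda(n)\log|\X|/((1+\alpha)n)}$ and show that the
constant cannot be reduced. We also find the exact loss incurred by a
horizon-free scheme with a small positive error exponent. The lower bounds
hold even with unlimited common randomness and an individual noise sequence.
\end{abstract}

\section{Introduction}

Feedback allows the rate of a transmission to be settled after the fact. The
transmitter keeps sending, the receiver decodes as many bits as it safely can,
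and the outcome is compared with the way the channel actually behaved.
Shayevitz and Feder \cite{SF} showed that this is possible with no statistical
assumption on the channel. They measured its behavior by the \emph{empirical
capacity} $\log|\X|-H_{\rm emp}(Z^n)$, where $Z^n$ is the modular difference
between output and input. Their horizon-free scheme approaches this rate over
all modulo-additive channels, with the help of a few random symbols sent on
the feedback link. It covers all causal channels if the terminals also share
an external source of randomness of positive rate. The convergence is slow:
for modulo-additive channels and a known horizon, their bounds give a rate
loss of about $n^{-1/9}$ at best. They asked whether a positive error exponent
can be had by giving up a constant part of the empirical capacity.

Later schemes were built on rateless codes \cite{Shulman}. Eswaran, Sarwate,
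Sahai and Gastpar \cite{ESSG} showed that feedback of vanishing rate is enough
when common randomness is available. Lomnitz and Feder treated general rate
functions of the input and output \cite{LF1,LF2}, as well as noise with memory
\cite{LF3}; see also Misra and Weissman \cite{MW}. The smallest rate loss we
are aware of is the $O(\sqrt{(\log n)/n})$ of \cite{LF2}, obtained at a fixed
error probability with unlimited common randomness. That paper points out
that a matching lower bound is missing. Logarithmic overheads are known in the
different setting of a fixed memoryless channel and a random stopping time
(see \cite{Yavas} and its references). Merhav \cite{Merhav} has recently
studied fixed-rate coding for individual noise sequences without feedback.

A binary example explains the square root. Suppose the message is cut into
blocks of $K$ bits, and each block is sent until the receiver is confident
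enough to accept it. Confidence $1-2^{-\lambda}$ costs about $\lambda$ bits
per block, or up to $n\lambda/K$ bits in all. Up to $K$ more bits are lost in
the block that is still in progress at time $n$. No choice of $K$ brings the
sum below the order $\sqrt{n\lambda}$.

We show that this barrier depends on whether the horizon is known. If it is,
the block sizes can be adapted so that the concavity of the entropy pays for
the unfinished block. Then $O(\log(n/\lambda))$ blocks suffice, and the loss
drops to $O(\lambda\log(n/\lambda))$ bits, which is optimal. If the horizon is
unknown, no scheme can avoid the square root, and we find the constant in
front of it. In both cases the optimum is attained over all causal channels
without common randomness.

Several of our tools are borrowed. Rateless blocks that end when a score
crosses a threshold are used in \cite{LF1,LF2,LF3}, and secret random symbols
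are sent over the feedback link in \cite{SF}. Combining list decoding with
authentication, so that a short key defeats a jammer who sees the codeword, is
an idea of Langberg \cite{Langberg}. Sarwate and Gastpar \cite{SG} applied it
to rateless codes whose decoder is given side information on the channel. The
tags we use are of the Wegman--Carter type \cite{WC}. Withholding recent bits
is familiar from anytime coding \cite{SM}, and a similar square-root balance
occurs in interactive coding \cite{Haeupler}. Our lower bounds start from
standard information-spectrum and change-of-measure inequalities
\cite{VH,PPV}. The new elements are the rule for the block sizes, the
horizon-free construction that attains the exact constant, and the
accumulation of verification costs over time in the lower bounds.

Section~\ref{sec:prelim} collects notation and two lemmas, and
Section~\ref{sec:result} states the model and the results. The finite-horizon
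scheme is presented in Section~\ref{sec:scheme} and analyzed in
Section~\ref{sec:analysis}. Section~\ref{sec:lower} proves the lower bounds,
and Section~\ref{sec:summary} lists what remains open.
Appendix~\ref{app:lemmas} proves the lemmas, and Appendix~\ref{app:free}
treats the horizon-free scheme.

\section{Notations and Preliminaries}\label{sec:prelim}

The alphabet is $\X=\{0,\dots,q-1\}$, $q\ge2$, with addition modulo $q$.
Logarithms are binary, and implied constants may depend on $q$. We write
$x^+=\max\{x,0\}$ and $x^-=(-x)^+$, and $f\sim g$ means $f/g\to1$. A positive
sequence $f$ is \emph{regularly varying with index $\beta$} if
$f(\lfloor xn\rfloor)/f(n)\to x^\beta$ for all $x>0$; examples are
$n^\beta(\log n)^\gamma$. Such a sequence satisfies $f(n')\sim f(n)$ whenever
$n'\sim n$. If $\beta>0$, then also \cite[Ch.~1]{BGT}
\begin{equation}\label{eq:karamata}
\max_{k\le n}f(k)\sim f(n),\qquad \sum_{k\le n}\frac{f(k)}{k}\sim\frac{f(n)}{\beta}.
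\end{equation}

Let $z$ be a string over $\X$ with length $|z|$ and empirical distribution
$p_z$, and let $u$ be the uniform distribution on $\X$. The \emph{score} of
$z$ is
\begin{equation}\label{eq:score}
\Phi(z)=|z|\big(\log q-H_{\rm emp}(z)\big)=|z|\,D(p_z\|u)
=\max_P\sum_{i=1}^{|z|}\log\big(qP(z_i)\big),
\end{equation}
where $P$ ranges over the distributions on $\X$. The empty string has score
zero. The last expression shows that
\begin{equation}\label{eq:subadd}
0\le\Phi(z)\le|z|\log q,\qquad \Phi(zz')\le\Phi(z)+\Phi(z').
\end{equation}
If $V$ is uniform on $\X^\ell$, then
$\Expt\,2^{\Phi(V)}=\sum_z\max_P\prod_iP(z_i)$ is at most the number of types.
Hence
\begin{equation}\label{eq:tail}
\Prob(\Phi(V)\ge h)\le(\ell+1)^{q-1}2^{-h}.
\end{equation}

The first lemma sharpens subadditivity when the last piece of a string scores
poorly in comparison with the earlier ones.

\begin{lemma}[Concavity gain]\label{lem:gain}
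Let $z$ be the concatenation of nonempty strings $z_{(1)},\dots,z_{(J)}$ and a
possibly empty string $z_*$. Put $s=|z_*|$ and
$s_j=|z_{(j)}|+\dots+|z_{(J)}|+s$. Then
\[
\Phi(z)\le\sum_{j=1}^J\Phi(z_{(j)})+2\Phi(z_*)
-\frac1{6q}\sum_{j=1}^J\frac{s^2}{s_j^2}\,\Phi(z_{(j)}).
\]
\end{lemma}

For $x,y\in\X^T$, say that $x$ \emph{$h$-matches} $y$ if some prefix of $y-x$
has score at least $h$. The second lemma provides a code with a short key, in
which seeing one codeword is of little help in matching another.

\begin{lemma}[Keyed rateless code]\label{lem:code}
Let $b,K\ge0$ and $T\ge2$ be integers with $b+K\le T$, and let $0\le\mu\le T$.
Set
\begin{equation}\label{eq:params}
\sigma=\mu+(3q+7)\log T,\qquad h=K+\sigma,\qquad r=\lceil\sigma/\log q\rceil .
\end{equation}
There are codewords $x(m,\omega)\in\X^T$, indexed by $m\in\{0,1\}^{b+K}$ and
$\omega\in\X^{2r}$, with the following property. For every
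$m\in\{0,1\}^{b+K}$, $\hat m\in\{0,1\}^b$ and $y\in\X^T$, and for a uniformly
distributed key $\omega$,
\[
\Prob\Big(x(m',\omega)\text{ $h$-matches $y$ for some $m'\ne m$ with prefix
$\hat m$}\;\Big|\;x(m,\omega)\Big)\le2^{-\mu}.
\]
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:lemmas}. In Lemma~\ref{lem:code},
$\hat m$ need not be a prefix of $m$.

\section{Channel Model and Main Results}\label{sec:result}

We work in the model of \cite{SF}. A \emph{causal channel} is a sequence of
conditional distributions $W_k(y_k|x^k,y^{k-1})$ on $\X$, and $\CX$ is the
family of all such channels. The \emph{realized noise} is $Z_k=Y_k-X_k$. The
subfamily $\IX\subset\CX$ consists of the channels that add a fixed individual
sequence to the input.

The message is a point $\theta\in[0,1)$, identified with its binary expansion.
After observing $Y_k$, the receiver feeds back a symbol $U_k\in\X$, drawn from
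a distribution that depends on $(Y^k,U^{k-1})$. The input $X_k$ is a
deterministic function of $(\theta,U^{k-1})$. The channel does not observe the
feedback link: $Y_k$ is independent of $U^{k-1}$ given $(X^k,Y^{k-1})$.
Position $k$ is \emph{passive} if $U_k$ is a deterministic function of
$(Y^k,U^{k-1})$, and \emph{active} otherwise. The feedback is
\emph{asymptotically passive} if the active positions have density zero.

At time $n$ the receiver computes from $(Y^n,U^{n-1})$ a string of $B_n$ bits,
or equivalently a binary interval $\Delta_n$ of length $2^{-B_n}$. The rate is
$B_n/n$ and the empirical capacity is $\Phi(Z^n)/n$. A scheme \emph{attains
$(\eps_1,\rho,\eps_3)$ at time $n$} over a family of channels if, for every
channel in the family and every $\theta$,
\begin{equation}\label{eq:def}
\Prob(\theta\notin\Delta_n)\le\eps_1,\qquad
\Prob\big(B_n<\Phi(Z^n)-\rho\big)\le\eps_3 .
\end{equation}
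We call $\rho\ge0$ the \emph{redundancy}. It is measured in bits, and $\rho/n$
is the parameter $\eps_2$ of \cite{SF}. A \emph{finite-horizon} scheme is
designed for one value of $n$, whereas a \emph{horizon-free} scheme serves all
$n$ at once. To achieve the empirical capacity is to have
$\eps_1,\ \rho/n,\ \eps_3\to0$.

Our lower bounds apply to a larger class. In a \emph{scheme with common
randomness} both terminals know a random variable $\Omega$, independent of the
message and the noise sequence. The input $X_k$ is any measurable function of
$(\theta,\Omega,Y^{k-1})$, and $\Delta_n$ is any measurable function of
$(\Omega,Y^n)$. This includes active feedback and dithering.

\begin{theorem}[Unknown horizon]\label{thm:free}
Let $\lambda(n)\to\infty$ be regularly varying with index $\alpha\in[0,1)$,
and put
\[
\rho^*(n)=\sqrt{\frac{8\,n\,\lambda(n)\log q}{1+\alpha}} .
\]
\begin{enumerate}[(a)]
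\item If $\lambda(n)/\log n\to\infty$, there is a horizon-free scheme, with
asymptotically passive feedback and no common randomness, that attains
$\big(2^{-\lambda(n)},(1+o(1))\rho^*(n),\eps_3(n)\big)$ over $\CX$ at every
time $n$. Here $\eps_3(n)$ decays faster than any power of $n$.
\item If a horizon-free scheme with common randomness attains
$(2^{-\lambda(n)},\rho(n),\eps_3(n))$ over $\IX$ for all large $n$, and
$\eps_3(n)\to0$, then $\limsup_n\rho(n)/\rho^*(n)\ge1$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Known horizon]\label{thm:finite}
There are positive constants $c_1,c_2,n_0$, depending only on $q$, such that
the following holds for $n\ge n_0$ and $\log n\le\lambda\le n/2$.
\begin{enumerate}[(a)]
\item Some scheme with horizon $n$, no common randomness and at most
$c_2\lambda\log\frac n\lambda$ active positions attains
$\big(2^{-\lambda},\,c_2\lambda\log\frac n\lambda,\,2^{-\lambda}\big)$ over
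$\CX$.
\item If a scheme with common randomness attains $(2^{-\lambda},\rho,\frac14)$
over $\IX$ at time $n$, then $\rho\ge c_1\lambda\log\frac n\lambda$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Error exponent, unknown horizon]\label{thm:exp}
Let $0<E<\log q$ and $\delta(E)=2\sqrt{E\log q}-E$.
\begin{enumerate}[(a)]
\item If $E\le(\log q)/25$, some horizon-free scheme with no common randomness
attains $\big(2^{-En},(\delta(E)+o(1))n,o(1)\big)$ over $\CX$ at every time
$n$.
\item If a horizon-free scheme with common randomness attains
$(2^{-En},\rho(n),o(1))$ over $\IX$ for all large $n$, then
$\limsup_n\rho(n)/n\ge\delta(E)$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:finite}(a) is proved in Sections~\ref{sec:scheme}
and~\ref{sec:analysis}, the three lower bounds in Section~\ref{sec:lower}, and
Theorems~\ref{thm:free}(a) and~\ref{thm:exp}(a) in Appendix~\ref{app:free}. We
first compare the statements with earlier work.

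\begin{enumerate}[1)]
\item Theorem~\ref{thm:free}(a) removes the common randomness that
\cite[Theorem~1]{SF} requires for $\CX$. Dithering is motivated there by a
channel whose output ignores its input, over which a biased input makes the
empirical capacity positive. This causes no contradiction. Over such a channel
the law of $\Delta_n$ does not depend on $\theta$, so \eqref{eq:def} gives
$\Prob(\Phi(Z^n)>\rho)\le2\eps_1+\eps_3$. The keyed codewords are already
uniform enough.

\item With $\lambda=\log n$, Theorem~\ref{thm:finite} gives error probability
$1/n$ and rate loss $\Theta((\log^2n)/n)$, against $O(\sqrt{(\log n)/n})$ in
\cite{LF2}. The scheme uses $O(\log^2n)$ random symbols, all carried by the
feedback link. In \cite{SF} the count is $O(n)$ for $\CX$, and
$O(\log^{3+\eps}n)$ even for $\IX$. By Theorem~\ref{thm:free}(b), a
horizon-free scheme with the same error probability loses at least a constant
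times $\sqrt{(\log n)/n}$ for infinitely many $n$.

\item Taking $\lambda=En$ answers the question on error exponents raised in
\cite[Section~VI]{SF}. A small exponent $E$ costs $\Theta(E\log\frac1E)$ in
rate when the horizon is known, and exactly $\delta(E)$ when it is not. In
this regime our schemes make a constant fraction of the positions active.

\item The redundancy in Theorem~\ref{thm:free}(a) is also attainable relative
to the empirical entropies of all finite Markov orders, by a single scheme.
This is shown at the end of Appendix~\ref{app:free}.

\item Our codes are obtained by random selection and decoded by exhaustive
search. The scheme of \cite{SF} retains the advantage of being explicit.
\end{enumerate}

\section{The Universal Scheme}\label{sec:scheme}

\subsection{A Single Block}\label{sec:block}

The active positions form a predetermined set of odd times. At each of them
the receiver feeds back a fresh uniform symbol, called a \emph{key symbol}.
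Even times are reserved for acknowledgments, and all remaining feedback
symbols are $0$. The transmitter sends zeros up to a predetermined even time
$t_0$. From then on, time is divided into consecutive blocks.

A block that \emph{starts at} the even time $t$ occupies positions
$t+1,t+2,\dots$. At time $t$ both terminals know an integer $b$, and the
receiver holds a string $\hat m\in\{0,1\}^b$. Initially $b=0$. A string is
\emph{correct} if it is a prefix of $\theta$. The block has a \emph{size} $K$,
a \emph{margin} $\mu$ and a maximal length $T$, all determined by the earlier
acknowledgments. It uses the code of Lemma~\ref{lem:code}, with $\sigma,h,r$
as in \eqref{eq:params}.

\begin{enumerate}[(A)]
\item \textbf{Key.} The key $\omega$ consists of the $2r$ oldest unused key
symbols.
\item \textbf{Transmission.} The transmitter sends the successive symbols of
$x(m,\omega)$, where $m$ consists of the first $b+K$ bits of $\theta$.
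\item \textbf{Test.} At each even time $t+\ell$, the receiver looks for a
string $m'\in\{0,1\}^{b+K}$ with prefix $\hat m$ such that
\[
\Phi\big(Y_{t+1}^{t+\ell}-x(m',\omega)_1^\ell\big)\ge h .
\]
If there is one, it \emph{accepts} the lexicographically first such $m'$ and
feeds back $1$. This ends the block.
\item \textbf{Update.} After an acceptance both terminals replace $b$ by
$b+K$, and the receiver replaces $\hat m$ by $m'$.
\end{enumerate}

The acceptance is \emph{false} if $m'\ne m$. In particular, every acceptance
that starts from an incorrect $\hat m$ is false. Thus a block checks the
earlier bits as well as its own.

\subsection{The Block Sizes for a Known Horizon}

Fix $n$ and $\lambda$ as in Theorem~\ref{thm:finite}. Every block has
$\mu=\lambda+\log n$ and $T=3qn$. Hence $\sigma$ and $r$ are common to all
blocks, and both are $O(\lambda)$. If $s_j$ channel uses remain when the $j$th
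block starts, its size is
\begin{equation}\label{eq:sizes}
K_j=\lceil a_js_j^2\rceil,\qquad
a_j=\frac{\lambda}{n^2}\Big(1+\frac1{12q}\Big)^{j-1}.
\end{equation}
The sizes grow geometrically while blocks are accepted quickly, and they
shrink as the deadline approaches. Put
\begin{equation}\label{eq:J0}
J_0=1+\Big\lfloor\frac{2\log\big((n\log q)/\lambda\big)}{\log(1+1/(12q))}\Big\rfloor,
\qquad t_0=4r(J_0+1).
\end{equation}
The active positions are the odd times before $t_0$. At time $n$ the receiver
outputs the string it holds. If $t_0\ge n$, it outputs the empty string.

\section{Analysis}\label{sec:analysis}

Fix $\theta$ and a channel in $\CX$. Since the channel does not observe the
feedback link, we may represent $Y_k$ as a function of $(X^k,Y^{k-1},\Xi)$,
where the random variable $\Xi$ is independent of the key symbols. The
\emph{past} of a block consists of $\Xi$ and the keys of all earlier blocks.
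The next lemma, proved in Appendix~\ref{app:lemmas}, holds for any rule that
selects the block parameters from the earlier acknowledgments.

\begin{lemma}[One block]\label{lem:block}
\begin{enumerate}[(i)]
\item The past of a block determines its starting time and parameters. Given
the past, the block ends in a false acceptance with probability at most
$2^{-\mu}$.
\item A block that ends in an acceptance has length at least $h/\log q$. If
the acceptance is not false, the noise in the block has score at least $h$.
\item If $\hat m$ is correct when the block starts, then the noise in any
initial part of the block, including the whole block, has score at most
$h+2\log q$.
\end{enumerate}
\end{lemma}

\subsection{Error Probability}

Let $V$ be the event that no acceptance is false. There are at most $n$
blocks, so Lemma~\ref{lem:block}(i) gives
$\Prob(V^c)\le n2^{-\mu}=2^{-\lambda}$. On $V$ the output is correct.

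\subsection{Rate}

Assume that $t_0<n$ and that $V$ occurs. Let $J$ be the number of accepted
blocks, so that $B_n=\sum_{j\le J}K_j$. Split $Z_{t_0+1}^n$ into the noise
strings $z_{(1)},\dots,z_{(J)}$ of these blocks and a remainder $z_*$ of
length $s\ge0$. The numbers $s_j$ in \eqref{eq:sizes} are then those of
Lemma~\ref{lem:gain}. Write $\sigma'=\sigma+2\log q$. By
Lemma~\ref{lem:block}(ii) and (iii),
\[
a_js_j^2\le\Phi(z_{(j)})\le K_j+\sigma',\qquad
\Phi(z_*)\le a_{J+1}s^2+1+\sigma' .
\]
Summing the geometric series, we bound the gain in Lemma~\ref{lem:gain} by
\[
\frac1{6q}\sum_{j\le J}\frac{s^2}{s_j^2}\Phi(z_{(j)})
\ge\frac{s^2}{6q}\sum_{j\le J}a_j=2s^2(a_{J+1}-a_1)\ge2a_{J+1}s^2-2\lambda .
\]
The term $2a_{J+1}s^2$ cancels the main part of $2\Phi(z_*)$, however large
the unfinished block may be. Using \eqref{eq:subadd} for the first $t_0$
positions, we obtain
\begin{equation}\label{eq:finite-rate}
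\Phi(Z^n)\le B_n+t_0\log q+(J+2)\sigma'+2\lambda+2 .
\end{equation}
If $t_0\ge n$, this holds trivially with $J=0$.

\subsection{Parameters and Randomness Resources}

If the $j$th block is accepted, falsely or not, Lemma~\ref{lem:block}(ii)
gives $K_j+\sigma\le s_j\log q$. Hence $a_j\le(\log q)/s_j$ and
$s_j\ge\lambda/\log q$, so that
\[
\Big(1+\frac1{12q}\Big)^{j-1}=\frac{a_jn^2}{\lambda}
\le\Big(\frac{n\log q}{\lambda}\Big)^2 .
\]
Therefore $J\le J_0$. At most $J_0+1$ blocks are started, and the $2r(J_0+1)$
key symbols suffice. The hypotheses of Lemma~\ref{lem:code} also hold. Indeed,
$\mu\le n$, $b\le n\log q$ and $K_1\le n$, while
$K_{j+1}\le2K_j\le2n\log q$ whenever block $j$ is accepted.

Since $n/\lambda\ge2$, we have $J_0=O(\log\frac n\lambda)$ and
$t_0=O(\lambda\log\frac n\lambda)$. By \eqref{eq:finite-rate}, the redundancy
on $V$ is $O(\lambda\log\frac n\lambda)$. This proves
Theorem~\ref{thm:finite}(a).\qed

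\section{Lower Bounds}\label{sec:lower}

Before it releases new bits, a receiver must rule out that the channel has
turned into pure noise. Pure noise produces uniform outputs. The actual
outputs must therefore be distinguishable from uniform ones, and this uses up
part of the channel's capacity. We show that such costs add up over disjoint
time intervals.

\subsection{The Cost of Verification}

Consider a scheme with common randomness that attains
$(2^{-\lambda},\rho,\eps_3)$ over $\IX$ at time $n$. Truncating the output
preserves \eqref{eq:def}, so we assume $B_n\le\lceil n\log q\rceil$. Let
$\theta$ be uniform on $[0,1)$ and fix a distribution $P$ on $\X$. For
$0\le k\le n$, let $\Prob_k$ be the law of $(\theta,\Omega,Y^n)$ when the
noise symbols are independent of each other and of $(\theta,\Omega)$, have law
$P$ up to time $k$, and are uniform afterwards. By averaging, \eqref{eq:def}
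holds under every $\Prob_k$.

The noise is a function of $(\theta,\Omega,Y^n)$. We may therefore define
\[
S_k=\sum_{i\le k}\log\big(qP(Z_i)\big),\qquad
A_k=\log\int_0^12^{S_k}\,d\theta,\qquad f_k(\theta)=2^{S_k-A_k},
\]
where the integral is taken with $(\Omega,Y^k)$ fixed. Under $\Prob_0$ the
output is uniform and independent of $(\theta,\Omega)$. The density of
$\Prob_k$ with respect to $\Prob_0$ is $2^{S_k}$, and that of its
$(\Omega,Y^n)$-marginal is $2^{A_k}$. In particular $A_0=0$. By Bayes' rule,
$f_t$ is the posterior density of $\theta$ given $(\Omega,Y^t)$ under
$\Prob_k$ for each $k\ge t$. Under $\Prob_t$ it is also the posterior density
given $(\Omega,Y^n)$. Finally, $(A_0,\dots,A_k)$ has the same law under
$\Prob_k$ and $\Prob_n$.

\begin{lemma}[Verification cost]\label{lem:cost}
For $0\le t\le k\le n$ and $\gamma>0$:
\begin{enumerate}[(i)]
\item $\Prob_k(A_k-A_t\le-\gamma)\le2^{-\gamma}$ and
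$\Expt_k(A_k-A_t)^-\le2$.
\item $\Prob_n(A_n\ge\rho+\gamma)\le\eps_3+2^{-\lambda}+2^{-\gamma}$.
\item The $\Prob_k$-probability that both
\[
\Phi(Z^n)-\rho\ge S_t-A_t+2\log n\qquad\text{and}\qquad A_k-A_t\le\lambda-\gamma
\]
is at most $\eps_3+2^{-\lambda}+2^{1-\gamma}+(n\log q+2)/n^2$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:lemmas}. In words, $A_k$ hardly ever
decreases, it ends below about $\rho$, and it gains about $\lambda$ over any
interval that forces the receiver to output bits not known at its start.

\subsection{Known Horizon}

We prove Theorem~\ref{thm:finite}(b). Here $o(1)$ refers to $n\to\infty$,
uniformly in $\lambda\ge\log n$ and in the scheme. Fix a nonuniform $P$ of
full support, and an integer $M\ge2$ with $(M-1)D(P\|u)-D(u\|P)\ge2$. Let
\[
s_i=M^i\lceil\rho+3\log n\rceil,\qquad t_i=n-s_i .
\]
Let $I$ be the largest index with $s_I\le n$, or $I=0$ if there is none. We
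claim that
\begin{equation}\label{eq:windows}
I\le16\rho/\lambda .
\end{equation}

Assume $I\ge1$. Fix $1\le i\le I$, and write $t=t_i$, $k=t_{i-1}$ and
$s=s_{i-1}$. Under $\Prob_k$, the difference $S_n-S_t$ is a sum of $Ms$
independent bounded variables, and its mean is
$(M-1)sD(P\|u)-sD(u\|P)\ge2s$. By Chebyshev's inequality it is at least $s$
with probability $1-O(1/s)=1-o(1)$. Moreover, $\Phi(Z^n)\ge S_n$ by
\eqref{eq:score}, and $A_t\ge-\log n$ with probability at least $1-1/n$ by
Lemma~\ref{lem:cost}(i). So the first inequality in Lemma~\ref{lem:cost}(iii)
holds with probability $1-o(1)$. Taking $\gamma=\lambda/2$, we conclude that
\[
\Prob_n\big(A_{t_{i-1}}-A_{t_i}\le\lambda/2\big)\le\tfrac14+o(1).
\]

The times $t_I<\dots<t_0$ split $A_n$ into $I+2$ increments. Under $\Prob_n$
we have the following three bounds.
\begin{itemize}
\item By Markov's inequality, at least half of the $I$ inner increments exceed
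$\lambda/2$, except with probability $\frac12+o(1)$.
\item By Lemma~\ref{lem:cost}(i), the negative parts of all the increments sum
to at most $I\lambda/8$, except with probability $48/\lambda=o(1)$.
\item By Lemma~\ref{lem:cost}(ii), $A_n\le\rho+\lambda/16$, except with
probability $\frac14+o(1)$.
\end{itemize}
For large $n$ these three events can occur together. Then
$I\lambda/8\le\rho+\lambda/16$, which gives \eqref{eq:windows}.

Put $x=\rho/\lambda$. By the definition of $I$ we have
$n<M^{I+1}(\rho+4\lambda)$. Hence
\[
\log\frac n\lambda\le(16x+1)\log M+\log(x+4)\le C(x+1)
\]
for a constant $C\ge1$. If $\log\frac n\lambda\ge2C$, it follows that
$\rho\ge\frac1{2C}\lambda\log\frac n\lambda$. Otherwise, apply this conclusion
with the smaller value $\lambda'=2^{-2C}n$, which exceeds $\log n$ for large
$n$. It gives $\rho\ge2^{-2C}n\ge2^{-2C}\lambda\log\frac n\lambda$.\qed

\subsection{Unknown Horizon}

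Now let $P$ be the point mass at $0$, and take all probabilities under the
noiseless channel. Then $S_k=\Phi(Z^k)=k\log q$, and the process $(A_k)$ does
not depend on a horizon. We apply Lemma~\ref{lem:cost} with $n=k$ for every
large $k$. As $k\to\infty$, and uniformly in $t\le k$, it gives
\begin{gather}
\Prob\big(A_k\ge\rho(k)+\log k\big)\to0,\label{eq:cap}\\
\Prob\Big((k-t)\log q+A_t\ge\rho(k)+2\log k,\ \
A_k-A_t\le\lambda(k)-\sqrt{\lambda(k)}\Big)\to0.\label{eq:step}
\end{gather}
For a scale $g(n)$ with $g(n)/\log n\to\infty$, define
\[
c=\limsup_n\frac{\rho(n)}{g(n)},\qquad
a=\sup\big\{x:\ \Prob(A_n\ge xg(n))\to1\big\}.
\]
Lemma~\ref{lem:cost}(i) and \eqref{eq:cap} show that $0\le a\le c$.

\begin{proof}[Proof of Theorem~\ref{thm:free}(b)]
Take $g(n)=\sqrt{n\lambda(n)\log q}$, which is regularly varying with index
$\beta=(1+\alpha)/2<1$. Since $\rho^*=2g/\sqrt\beta$, we must show that
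$c\ge2/\sqrt\beta$. We may assume $c<\infty$. Fix $\eta>0$, put
$w=c-a+3\eta$, and define
\[
t_1=1,\qquad t_{i+1}=t_i+\lceil w\,g(t_i)/\log q\rceil,\qquad
D_i=A_{t_{i+1}}-A_{t_i}.
\]
Since $g(t)=o(t)$, we have $t_{i+1}\sim t_i$. With probability tending to one,
$A_{t_i}\ge(a-\eta)g(t_i)$. For large $i$ this implies
\[
(t_{i+1}-t_i)\log q+A_{t_i}\ge(c+2\eta)g(t_i)\ge\rho(t_{i+1})+2\log t_{i+1}.
\]
By \eqref{eq:step}, $D_i\ge(1-o(1))\lambda(t_i)$ with probability $1-o(1)$.
Together with $\Expt D_i^-\le2$, this yields
$\Expt(\lambda(t_i)-D_i)^+=o(\lambda(t_i))$.

Let $t_I$ be the last of these times that is at most $n$, and let
$\Sigma_n=\sum_{i<I}\lambda(t_i)$. Applying Lemma~\ref{lem:cost}(i) to the two
remaining increments $A_{t_1}$ and $A_n-A_{t_I}$, we get
\[
\Expt(\Sigma_n-A_n)^+\le4+\sum_{i<I}\Expt(\lambda(t_i)-D_i)^+=o(\Sigma_n).
\]
Furthermore $\lambda(t_i)\sim(t_{i+1}-t_i)\,g(t_i)/(wt_i)$, so by
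\eqref{eq:karamata},
\[
\Sigma_n\sim\frac1w\sum_{k\le n}\frac{g(k)}k\sim\frac{g(n)}{w\beta}.
\]
Markov's inequality and the definition of $a$ now give $a\ge1/(w\beta)$.
Letting $\eta\to0$, we obtain $1/\beta\le a(c-a)\le c^2/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}(b)]
Take $g(n)=n$ and $\lambda(n)=En$. Since $\delta(E)\le\log q$, we may assume
$c<\log q$. Choose $x$ with $(c-a)/(\log q-a)<x<1$, so that
$x\log q+(1-x)a>c$. Let $t=\lfloor(1-x)k\rfloor$. The first inequality in
\eqref{eq:step} then holds with probability tending to one, and hence so does
$A_k\ge A_t+Ek-o(k)$. Therefore $a\ge(1-x)a+E$, that is, $ax\ge E$. In
particular $a>0$. Letting $x$ decrease to its lower limit gives
$a(c-a)\ge E(\log q-a)$. Thus
\[
c\ge a+\frac{E\log q}{a}-E\ge2\sqrt{E\log q}-E.\qedhere
\]
\end{proof}

\section{Summary and Discussion}\label{sec:summary}

We have determined how fast the empirical capacity can be approached: up to a
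constant factor when the horizon is known, and with the exact constant when it
is not. The upper bounds allow a channel that knows the message and sees the
current input, and they use no common randomness. The lower bounds grant
unlimited common randomness and fix the noise in advance. At this level of
precision, then, neither the strength of the adversary nor the supply of
shared randomness affects the redundancy, whereas knowledge of the horizon
changes its order.

Several questions remain. We have not found the constant in
Theorem~\ref{thm:finite}, and our bounds do not match when the error
probability decays more slowly than every power of $n$. The restriction
$E\le(\log q)/25$ in Theorem~\ref{thm:exp}(a) serves only to fit the keys into
the feedback link, and we do not know how far it can be relaxed. It would also
be useful to reach these redundancies with explicit codes and efficient
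decoding.

\appendix

\section{Proofs of Lemmas}\label{app:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:gain}]
For $s=0$ the claim follows from \eqref{eq:subadd}. Let $s>0$, and let
$p_j,p_*,p$ be the empirical distributions of $z_{(j)},z_*,z$. Expanding the
divergences gives
\[
G:=\sum_j\Phi(z_{(j)})+\Phi(z_*)-\Phi(z)
=\sum_j|z_{(j)}|\,D(p_j\|p)+sD(p_*\|p).
\]
Using $\ln x\le x-1$, then the triangle inequality, and then Pinsker's
inequality, we have
\begin{align*}
D(p_j\|u)&\le q\log e\,\|p_j-u\|_2^2
\le3q\log e\,\big(\|p_j-p\|_1^2+\|p_*-p\|_1^2+\|p_*-u\|_1^2\big)\\
&\le6q\big(D(p_j\|p)+D(p_*\|p)+D(p_*\|u)\big).
\end{align*}
Put $w_j=s^2/s_j^2\le1$ and $s_{J+1}=s$. Then
\[
\sum_jw_j|z_{(j)}|\le s^2\sum_j\frac{s_j-s_{j+1}}{s_js_{j+1}}
=s^2\Big(\frac1s-\frac1{s_1}\Big)\le s .
\]
Combining the three displays,
\[
G\ge\sum_jw_j|z_{(j)}|\big(D(p_j\|p)+D(p_*\|p)\big)
\ge\frac1{6q}\sum_jw_j\Phi(z_{(j)})-sD(p_*\|u).
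\]
Since $sD(p_*\|u)=\Phi(z_*)$, this is the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:code}]
As in \cite{Langberg,SG}, we combine a list-decodable code with an
authentication tag. Let $N=q^r\ge2^\sigma$. A binomial variable $Q$ of mean at
most $\nu$ satisfies $\Expt2^Q\le e^\nu\le4^\nu$, and so
\begin{equation}\label{eq:binomial}
\Prob(Q\ge2\nu+x)\le2^{-x}.
\end{equation}

\emph{The list code.} Choose words $C(m,v)\in\X^T$ independently and
uniformly, for $m\in\{0,1\}^{b+K}$ and $v\in\X^r$. Let $\mathcal L(\hat m,y)$
be the set of pairs $(m',v')$ such that $m'$ has prefix $\hat m$ and
$C(m',v')$ $h$-matches $y$. Its size is binomial. By \eqref{eq:tail} and a
union bound over the $T$ prefixes, its mean is at most
$2^KN(T+1)^q2^{-h}=N(T+1)^q2^{-\sigma}$. There are $2^bq^T$ pairs
$(\hat m,y)$. By \eqref{eq:binomial} we can therefore fix $C$ so that every
list has size at most
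\[
L=2N(T+1)^q2^{-\sigma}+b+T\log q+1\le N2^{-\sigma}T^{2q+2}.
\]

\emph{The hash functions.} Choose values $\psi_e(m)\in\X^r$ independently and
uniformly, for $e\in\X^r$ and $m\in\{0,1\}^{b+K}$. For $m\ne m'$ and
$v\in\X^r$, the number of $e$ with $\psi_e(m')-\psi_e(m)=v$ is binomial with
mean one. There are fewer than $4^{b+K}N$ such triples $(m,m',v)$. By
\eqref{eq:binomial} we can fix $\psi$ so that all these numbers are at most
\[
d=2+2(b+K)+\log N\le(3q+11+\log q)\,T\le T^{q+5}.
\]

\emph{The code.} For $\omega=(e,e')\in\X^r\times\X^r$, set
$x(m,\omega)=C(m,\psi_e(m)+e')$. Condition on the tag $v=\psi_e(m)+e'$, which
determines $x(m,\omega)$. Given $v$, the variable $e$ is still uniform. The
event in the lemma requires a pair $(m',v')\in\mathcal L(\hat m,y)$ with
$m'\ne m$ and $\psi_e(m')-\psi_e(m)=v'-v$. Its conditional probability is
therefore at most
\[
Ld/N\le2^{-\sigma}T^{3q+7}=2^{-\mu}.\qedhere
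\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:block}]
(i) Unused key symbols affect neither the inputs nor the acknowledgments. The
past therefore determines all inputs, outputs and decisions up to the start of
the block. In particular it determines $m$, $\hat m$ and the block parameters.
Key symbols are independent and are consumed in order, so the key $\omega$ is
uniform given the past.

Let $y\in\X^T$ be the output that the channel would produce if all of
$x(m,\omega)$ were sent. Given the past, $y$ is a function of $x(m,\omega)$.
The actual output in the block is a prefix of $y$. Hence a false acceptance
implies the event in Lemma~\ref{lem:code} for this $y$, and that event has
probability at most $2^{-\mu}$ given $x(m,\omega)$.

(ii) The accepted candidate has score at least $h$, and \eqref{eq:subadd}
bounds the length from below. If this candidate is $m$, its score is that of
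the noise.

(iii) If $\hat m$ is correct, then $m$ is one of the candidates. The noise
thus has score less than $h$ at every test that does not end the block. Any
initial part of the block extends such a test time, or the start of the block,
by at most two symbols. Now apply \eqref{eq:subadd}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cost}]
(i) We have $\Expt_k2^{A_t-A_k}\le\Expt_02^{A_t}=1$. Markov's inequality gives
the tail bound, and integrating it gives $\Expt_k(A_k-A_t)^-\le\log e<2$.

(ii) Outside an event of probability $\eps_3+2^{-\lambda}$, we have
$\theta\in\Delta_n$ and $B_n\ge\Phi(Z^n)-\rho\ge S_n-\rho$. If in addition
$A_n\ge\rho+\gamma$, then $f_n(\theta)\le2^{B_n-\gamma}$. The interval
$\Delta_n$ has length $2^{-B_n}$, so the points in it that satisfy this
inequality have posterior probability at most $2^{-\gamma}$.

(iii) Let $F$ be the event that $A_t>-\infty$ and
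$\int_{\Delta_n}f_t\le\frac12$. It is determined by $(\Omega,Y^n)$. Under
$\Prob_t$ the conditional error probability on $F$ is at least $\frac12$, so
$\Prob_t(F)\le2^{1-\lambda}$. Changing measure,
\[
\Prob_k\big(F\cap\{A_k-A_t\le\lambda-\gamma\}\big)
\le2^{\lambda-\gamma}\,\Prob_t(F)\le2^{1-\gamma}.
\]

For each integer $j\ge0$, at most one binary interval of length $2^{-j}$ has
$f_t$-mass greater than $\frac12$. Call it $I_j$, and let $I_j$ be empty if
there is none. It is determined by $(\Omega,Y^t)$, and so
\[
\Prob_k\big(\theta\in I_j,\ f_t(\theta)\le2^jn^{-2}\big)\le n^{-2}.
\]
Outside an event of probability $\eps_3+2^{-\lambda}$, we have
$\theta\in\Delta_n$ and $B_n\ge\Phi(Z^n)-\rho$. Suppose in addition that $F$
fails and that the first inequality in (iii) holds. Then $\Delta_n=I_{B_n}$
and $f_t(\theta)\le2^{B_n}n^{-2}$. A union bound over
$0\le j\le\lceil n\log q\rceil$ completes the proof.
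\end{proof}

\section{The Horizon-Free Scheme}\label{app:free}

Without a horizon there are two new difficulties. A block accepted long ago
was checked to a lower standard than the one required now. Also, an early
false acceptance must not stall the scheme forever. We handle the first by
giving each block a small margin and withholding its bits until later blocks
have confirmed them. We handle the second by starting afresh when a block has
lasted very long.

\subsection{Construction}

We prove Theorems~\ref{thm:free}(a) and~\ref{thm:exp}(a) together, with
$\lambda(n)=En$ in the latter. The ratio of block size to margin is,
respectively,
\[
\kappa(t)=\frac{\rho^*(t)}{2\lambda(t)}\qquad\text{or}\qquad
\kappa(t)=\sqrt{\frac{\log q}{E}}-1 .
\]
The first is regularly varying with positive index $(1-\alpha)/2$. The second
is a constant, at least $4$. Define
\[
\rho_1(n)=\sum_{k\le n}\frac{\log q}{1+\kappa(k)},\qquad
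\rho_2(n)=\kappa(n)\lambda(n).
\]
In the first case the $k$th summand is asymptotic to
$(1+\alpha)\rho^*(k)/(4k)$, so \eqref{eq:karamata} gives
$\rho_1(n)\sim\rho_2(n)=\rho^*(n)/2$. In the second case
$\rho_1(n)=n\sqrt{E\log q}$ and $\rho_1(n)+\rho_2(n)=\delta(E)n$. It therefore
suffices to attain the redundancy $(1+o(1))(\rho_1+\rho_2)$. In both cases
$\lambda(n)+\sqrt n=O(\rho_1(n))$.

The scheme runs the blocks of Section~\ref{sec:block} with the following
specifications.

\begin{enumerate}[(A)]
\item \textbf{Parameters.} A block that starts at time $t$ has
\[
\mu(t)=\sqrt{\lambda(t)\log t},\qquad K(t)=\lfloor\kappa(t)\mu(t)\rfloor,
\qquad T(t)=t^3 .
\]
\item \textbf{Reset.} If the block has not ended in an acceptance by time
$t+t^3$, it \emph{expires}. Both terminals set $b=0$, the receiver discards
its string, and the next block starts.
\item \textbf{Active positions.} Let $\pi_i=\min\{1,5/(1+\kappa(2i))\}$.
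Position $2i-1$ is active if
$\lfloor\pi_1+\dots+\pi_i\rfloor>\lfloor\pi_1+\dots+\pi_{i-1}\rfloor$.
\item \textbf{Decoding.} At time $n$, let $\mu_1,\dots,\mu_J$ be the margins
of the blocks accepted since the last reset, or since $t_0$ if there was none.
The receiver finds the largest $j$ with
\[
\mu_j+\dots+\mu_J\ge\lambda(n)+\log n,
\]
and outputs the string accepted in the $j$th of these blocks. If there is no
such $j$, it outputs the empty string.
\end{enumerate}

Since $\log t=o(\mu(t))$ and $\mu(t)=o(\lambda(t))$, the quantities in
\eqref{eq:params} satisfy
\begin{equation}\label{eq:asym}
\sigma(t)\sim\mu(t),\qquad h(t)\sim(1+\kappa(t))\mu(t)=o(\rho_2(t)),\qquad
h(t)=o(t).
\end{equation}
Also $b\le t\log q$ by Lemma~\ref{lem:block}(ii). So Lemma~\ref{lem:code}
applies to every block, provided that the constant $t_0$ is large enough.

\subsection{Overhead and Randomness Resources}

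We claim that in every run of the scheme,
\begin{equation}\label{eq:overhead}
\sum_t\big(\sigma(t)+2\log q\big)\le(1+o(1))\rho_1(n),
\end{equation}
where $t$ ranges over the starting times of the blocks accepted by time $n$.
The $o(1)$ term depends neither on the run nor on $t_0$.

By Lemma~\ref{lem:block}(ii), an accepted block that starts at $t$ contains
the positions $t<k\le t+\lceil h(t)/\log q\rceil$. At these positions
$k\sim t$, and hence $\kappa(k)\sim\kappa(t)$. By \eqref{eq:asym}, their
contribution to the sum $\rho_1(n)$ is asymptotic to
$h(t)/(1+\kappa(t))\sim\sigma(t)+2\log q$ as $t\to\infty$. The blocks are
disjoint and $\rho_1(n)\to\infty$, so \eqref{eq:overhead} follows.

Next we count the key symbols needed by the blocks that start by time $n$.
Those accepted by time $n$ need at most $(2+o(1))\rho_1(n)/\log q$ symbols, by
\eqref{eq:overhead}. Those that have expired started before $n^{1/3}$, at
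times that at least double from one to the next. They need $O(n^{1/3})$
symbols in all. The block in progress needs
$O(\max_{t\le n}\mu(t))=o(\rho_1(n))$ symbols. On the other hand, the number
of active positions up to time $n$ is $(\frac52+o(1))\rho_1(n)/\log q$. Thus,
if $t_0$ is large enough, the key symbols never run out. In the setting of
Theorem~\ref{thm:free} we have $\rho_1(n)=o(n)$, so the feedback is
asymptotically passive.

\subsection{Error Probability}

Suppose that the output at time $n$ is incorrect. The strings accepted in
blocks $j,\dots,J$ of step (D) all extend the output, so they are all
incorrect. There is thus a run of consecutive false acceptances whose margins
sum to at least $\lambda(n)+\log n$.

Number all blocks in the order of their occurrence. Let $\mu^{(k)}$ be the
margin of block $k$, and let $F_k$ be the event that it ends in a false
acceptance. By Lemma~\ref{lem:block}(i), for each fixed $i$ the products
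\[
\prod_{k=i}^{l}2^{\mu^{(k)}}\mathbf 1_{F_k},\qquad l=i-1,i,i+1,\dots
\]
form a nonnegative supermartingale that starts at $1$. By the maximal
inequality, it reaches $n2^{\lambda(n)}$ with probability at most
$2^{-\lambda(n)}/n$. A union bound over $i\le n$ gives
$\Prob(\theta\notin\Delta_n)\le2^{-\lambda(n)}$.

\subsection{Rate}

Let $n$ be large and put $\tau=n^{1/20}$. Let $V_n$ be the event that no block
starting at time $\tau$ or later ends in a false acceptance. At most one block
starts at any given time, so Lemma~\ref{lem:block}(i) gives
\[
\Prob(V_n^c)\le\sum_{t\ge\tau}2^{-\mu(t)} .
\]
This decays faster than any power of $n$, because $\mu(t)/\log t\to\infty$.

Assume that $V_n$ occurs. The first block that starts at time $\tau$ or later
starts by time $2\tau^3$, and it ends at a time $n_1\le10\tau^9=10n^{9/20}$.
It either expires or ends in an acceptance that is not false. Either way the
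receiver's string is correct at time $n_1$, and it stays correct afterwards.

If no later block expires by time $n$, put $n_2=n_1$. Otherwise let $n_2$ be
the last time, up to $n$, at which a block expires. That block started at a
time $t\le n^{1/3}$ with a correct string. By \eqref{eq:subadd} and
Lemma~\ref{lem:block}(iii),
$\Phi(Z^{n_2})\le t\log q+h(t)+2\log q=O(n^{1/3})$. In both cases, therefore,
\[
\Phi(Z^{n_2})=O(n^{9/20})=o(\rho_1(n)).
\]

The positions from $n_2+1$ to $n$ are covered by accepted blocks, followed by
one block in progress. The sizes of these accepted blocks sum to at most the
length $b$ of the string that the receiver holds at time $n$. By
\eqref{eq:subadd}, Lemma~\ref{lem:block}(iii) and \eqref{eq:overhead},
\[
\Phi(Z^n)\le b+(1+o(1))\rho_1(n)+\max_{t_0\le t\le n}h(t).
\]
The last term is $o(\rho_2(n))$, by \eqref{eq:asym} and \eqref{eq:karamata}.
The blocks withheld in step (D) have total margin less than
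$\lambda(n)+\log n$, and each has $K(t)\le\kappa(t)\mu(t)$. Hence
\[
b-B_n\le(\lambda(n)+\log n)\max_{t\le n}\kappa(t)=(1+o(1))\rho_2(n).
\]
Thus $B_n\ge\Phi(Z^n)-(1+o(1))(\rho_1(n)+\rho_2(n))$ on $V_n$. None of these
estimates depends on the channel or on $\theta$. This proves
Theorems~\ref{thm:free}(a) and~\ref{thm:exp}(a).\qed

\subsection{Noise with Memory}

Let $\Phi_d(z)=\max_P\log(q^{|z|}P(z))$, where $P$ ranges over the homogeneous
Markov chains of order $d$ with an arbitrary initial law. Then
$\Phi_d(z)\ge|z|(\log q-H_d(z))$, where $H_d$ is the empirical conditional
entropy of order $d$. The score $\Phi_d$ is nondecreasing in $d$. It satisfies
\eqref{eq:subadd}, because the continuation of such a chain after a given
prefix is again such a chain. A maximizing chain is determined by the first
$d$ symbols of $z$ and its transition counts. So \eqref{eq:tail} holds for
$\Phi_d$ with the factor $(\ell+1)^{2q^{d+1}}$ in place of $(\ell+1)^{q-1}$.
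Lemmas~\ref{lem:code} and~\ref{lem:block} use the score only through
\eqref{eq:subadd} and \eqref{eq:tail}. They therefore hold for $\Phi_d$ once
$h$ is increased by $2q^{d+1}\log(T+1)$.

In the block that starts at time $t$, use the score $\Phi_{d(t)}$, where
$d(t)\to\infty$ so slowly that this increase is $o(\mu(t))$. If the increase
is counted as part of $\sigma(t)$, then \eqref{eq:asym}, \eqref{eq:overhead}
and the error bound are unchanged. Fix $d$. For large $n$, every block
starting at time $\tau$ or later has $d(t)\ge d$, so the bound of
Lemma~\ref{lem:block}(iii) holds in it for $\Phi_d$ as well. The rate analysis
then applies to $\Phi_d$ word for word. On $V_n$, the modified scheme
therefore satisfies
\[
\frac{B_n}{n}\ge\log q-H_d(Z^n)-(1+o(1))\frac{\rho_1(n)+\rho_2(n)}{n}
\qquad\text{for every fixed }d .
\]

\begin{thebibliography}{99}

\bibitem{SF} O.~Shayevitz and M.~Feder, ``Achieving the empirical capacity
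using feedback, part I: Memoryless additive models,'' arXiv:0808.4135, 2008.

\bibitem{Shulman} N.~Shulman, \emph{Communication over an Unknown Channel via
Common Broadcasting}, Ph.D. thesis, Tel Aviv University, 2003.

\bibitem{ESSG} K.~Eswaran, A.~D.~Sarwate, A.~Sahai and M.~Gastpar, ``Zero-rate
feedback can achieve the empirical capacity,'' \emph{IEEE Trans. Inf. Theory},
vol.~56, pp.~25--39, 2010.

\bibitem{LF1} Y.~Lomnitz and M.~Feder, ``Communication over individual
channels,'' arXiv:0901.1473, 2009.

\bibitem{LF2} Y.~Lomnitz and M.~Feder, ``Communication over individual
channels -- a general framework,'' arXiv:1203.1406, 2012.

\bibitem{LF3} Y.~Lomnitz and M.~Feder, ``Universal communication part I:
Modulo additive channels,'' arXiv:1012.2751, 2010.

\bibitem{MW} V.~Misra and T.~Weissman, ``The porosity of additive noise
sequences,'' arXiv:1205.6974, 2012.

\bibitem{Yavas} R.~C.~Yavas, ``Variable-length feedback coding with universal
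decoding and bandit channel selection,'' arXiv:2610.36818, 2026.

\bibitem{Merhav} N.~Merhav, ``Fano's inequality and channel capacity in the
individual-sequence regime,'' arXiv:2611.06182, 2026.

\bibitem{Langberg} M.~Langberg, ``Private codes or succinct random codes that
are (almost) perfect,'' in \emph{Proc. IEEE FOCS}, 2004.

\bibitem{SG} A.~D.~Sarwate and M.~Gastpar, ``Rateless codes for AVC models,''
arXiv:0711.3926, 2007.

\bibitem{WC} M.~N.~Wegman and J.~L.~Carter, ``New hash functions and their use
in authentication and set equality,'' \emph{J. Comput. Syst. Sci.}, vol.~22,
1981.

\bibitem{SM} A.~Sahai and S.~Mitter, ``The necessity and sufficiency of
anytime capacity for stabilization of a linear system over a noisy
communication link, part I: Scalar systems,'' arXiv:cs/0601007, 2006.

\bibitem{Haeupler} B.~Haeupler, ``Interactive channel capacity revisited,''
arXiv:1408.1467, 2014.

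\bibitem{VH} S.~Verd\'u and T.~S.~Han, ``A general formula for channel
capacity,'' \emph{IEEE Trans. Inf. Theory}, vol.~40, 1994.

\bibitem{PPV} Y.~Polyanskiy, H.~V.~Poor and S.~Verd\'u, ``Channel coding rate
in the finite blocklength regime,'' \emph{IEEE Trans. Inf. Theory}, vol.~56,
2010.

\bibitem{BGT} N.~H.~Bingham, C.~M.~Goldie and J.~L.~Teugels, \emph{Regular
Variation}, Cambridge University Press, 1987.

\end{thebibliography}

\end{document}
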